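\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{\mathsf E}\def\P{\mathsf P}\def\Q{\mathsf Q}
\def\F{\mathscr F}\def\G{\mathscr G}\def\K{\mathscr K}
\def\U{\mathcal U}\def\one{\mathbf 1}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Optimal rates in the Gaussian approximation\\[4pt] of generalized Friedman urns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how closely an irreducible multi-color generalized Friedman urn can be coupled with its Gaussian limit process. Let $\rho<1$ be the largest real part of a non-principal eigenvalue of the limiting generating matrix. For $\rho<3/4$ the allocation numbers are approximated almost surely with error $O(\log n)$, even when the addition rules depend on the past and have only $2+\epsilon$ moments. For homogeneous rules the urn composition is approximated at the Koml\'os--Major--Tusn\'ady rates. For all $\rho<1$ an integral test decides which errors are attainable. It shows that the logarithmic rate is lost beyond $\rho=3/4$, or beyond $\rho=7/8$ for symmetric two-color urns. That rate is recovered for all $\rho<1$ if the covariance may depend on the almost sure limit variable of the urn. We apply the results to the randomized play-the-winner rule and the elephant random walk.
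\end{abstract}

\section{Introduction.}

In a response-adaptive clinical trial, an urn can be used to direct more patients to the treatments that have done well so far. The colors stand for the treatments, each assignment is a draw, and each response changes the contents of the urn; see Wei and Durham (1978) and Hu and Rosenberger (2006). Inference for such a trial rests on the long-run behavior of the urn composition and of the numbers of patients on each treatment.

The generalized Friedman urn is defined as follows. There are $d\ge2$ colors, and the initial composition is a nonrandom row vector $Y_0$. At stage $m$ a ball is drawn and returned, and its color is recorded as a unit coordinate vector $X_m$. A response, which is a random vector, is then observed, and a $d\times d$ {\bf addition rule} $D_m$ is applied. The composition and the allocation numbers are
$$Y_m=Y_{m-1}+X_mD_m,\qquad N_n=\sum_{m=1}^nX_m .$$
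We assume that $Y_m$ stays nonnegative and that its total $a_m=Y_m\one'$ stays positive. If $\F_m$ is generated by the draws, responses and rules of the first $m$ stages, then
$$\E[X_m|\F_{m-1}]=\pi_m:=Y_{m-1}/a_{m-1}.$$
Given $\F_{m-1}$, the rule $D_m$ is independent of $X_m$. The {\bf generating matrices} are $H_m=\E[D_m|\F_{m-1}]$. The urn is {\bf homogeneous} if the $D_m$ have a common law and $D_m$ is independent of $\F_{m-1}$.

The asymptotic theory goes back to Athreya and Karlin (1968), and the joint limit laws of $(Y_n,N_n)$ were found by Janson (2004) and Bai and Hu (2005). Bai, Hu and Zhang (2002) approximated the composition of a two-color urn almost surely by a Gaussian process. Zhang and Hu (2009) did so for $(Y_n,N_n)$ with any number of colors. Their error is $o(n^{1/2-\gamma})$, for some $\gamma>0$, when $\rho<1/2$, and $O(n^{1/2}\log^{\nu-1}n)$ when $\rho=1/2$. Here $\rho$ and $\nu$ are the spectral parameters recalled in Section 2. Zhang (2016) proved the same bounds for stochastic approximation algorithms. These errors are far from the rates $O(\log n)$ and $o(n^{1/r})$ obtained by Koml\'os, Major and Tusn\'ady (1975, 1976) for independent summands. Logarithmic errors are known in related settings: for density-dependent Markov chains (Kurtz, 1978; Prodhomme, 2020) and, with $\log^2n$, for the classical P\'olya urn, whose draws are exchangeable (Borovkov, 2019). For $\rho>1/2$ there are central limit theorems with random centering, for instance in M\"uller (2016).

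In this paper we obtain the Koml\'os--Major--Tusn\'ady rates for the urn, treat all $\rho<1$, and find exactly when these rates fail. The method is to allow changes of measure. We replace the urn by one whose drawing probabilities are fixed in advance on long blocks of time, and couple that urn with a Brownian motion block by block. The accumulated errors are absorbed into a square integrable drift. Finally this drift is removed by an exact coupling, which changes the Gaussian process only on a finite time interval. The block couplings rest on a theorem of Zaitsev (1998). One of the drifts is a version of the Markovian pursuit of Lifshits and Setterqvist (2015).

The theorems are stated in Section 2. Section 3 contains the properties of the limit processes that we need, and Section 4 gives applications. The proofs occupy Sections 5 and 6. Vectors are row vectors, $\log x=\ln(e\vee x)$ and $t^M=\exp(M\ln t)$. The letters $c,C$ denote positive constants, which may be random in almost sure bounds, and $\eta$ denotes a small positive number.

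\section{Strong approximation.}

Let $V_{mk}$ be the conditional covariance matrix of the $k$th row of $D_m$ given $\F_{m-1}$.

\begin{assumption}\label{A1}
There is a nonrandom irreducible matrix $H$, with nonnegative off-diagonal entries and $H\one'=\one'$, such that
$$\sum_{n=1}^\infty\frac1{n^2}\Big(\sum_{m=1}^n\|H_m-H\|\Big)^2<\infty\quad a.s.$$
\end{assumption}

\begin{assumption}\label{A2}
For some $2<p\le4$ and nonrandom matrices $V_1,\dots,V_d$, we have $\sup_m\E\|D_m\|^p<\infty$ and
$$\sum_{m=1}^nV_{mk}=nV_k+O(n^{3/p-1/2})\quad a.s.,\qquad k=1,\dots,d.$$
\end{assumption}

Let $v$ be the probability vector with $vH=v$. Its entries are positive. The hyperplane $\mathcal E=\{x:x\one'=0\}$ is invariant under $H$. Let $\rho<1$ be the largest real part of an eigenvalue of $H$ on $\mathcal E$, and let $\nu$ be the largest order of a Jordan block whose eigenvalue has real part $\rho$. Let $\mathcal P$ be the set of probability vectors $y$ with $y_k\ge v_k/2$ for all $k$. Put $\Pi=I-\one'v$ and
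$$\Sigma_1(y)={\rm diag}(y)-y'y,\qquad\Sigma_2(y)=\sum_ky_kV_k,\qquad\Sigma(y)={\rm diag}(\Sigma_1(y),\Sigma_2(y)).$$
We omit the argument when $y=v$. Let $\mathcal R$ be the row space of $\Sigma_2$, and let $\U=\mathcal E\times\mathcal R$. We regard $\Sigma(y)$ as an operator on $\U$, where it is positive definite uniformly in $y\in\mathcal P$.

Define an operator $A$ on $\U$ by
$$(x,z)A=(xH+z\Pi,\,0).$$
Let $S_+$ and $S_-$ be its spectral projections for the eigenvalues with real part $>1/2$ and $\le1/2$. The space $\U_+=\U S_+$ lies in $\mathcal E\times\{0\}$. We identify it with a subspace of $\mathcal E$, on which $A$ acts as $H$. It is $\{0\}$ exactly when $\rho\le1/2$.

Let $B=(B^{(1)},B^{(2)})$ be a standard Brownian motion in $\U$, started from $0$ at time $1$. For a measurable function $y:[1,\infty)\to\mathcal P$ put
\begin{equation}\label{G}
G^y_t=\int_1^tdB_s\,\Sigma(y_s)^{1/2}(t/s)^AS_--\int_t^\infty dB_s\,\Sigma(y_s)^{1/2}(t/s)^AS_+ ,
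\end{equation}
and write $G_t$ when $y\equiv v$. For a random vector $\xi\in\U_+$, the approximating processes are
\begin{equation}\label{star}
(N^*_t,Z^*_t)=\xi t^A+G_t,\qquad Y_t^*=N_t^*H+Z_t^* .
\end{equation}

A {\bf rate} is a nondecreasing sequence $\phi(n)\ge\log n$. For $i=1,2$ define
$$J_i(\phi)=\sum_{n=1}^\infty\frac{(n^{\rho-1}\log^{\nu-1}n)^{4i}}{\phi(n)^2}.$$
If $\rho<3/4$, both series converge for $\phi(n)=\log n$. Put
$$\kappa=\begin{cases}2,&d=2,\ v_1=1/2,\\1,&\text{otherwise},\end{cases}\qquad
\kappa^*=\begin{cases}2,&d=2,\ v_1=1/2,\ V_1=V_2,\\1,&\text{otherwise}.\end{cases}$$
Finally let $R_n=\sum_{m\le n}X_m(H_m-H)$. In the approximation theorems the urn may be redefined on a larger probability space without changing its law.

\begin{theorem}\label{T1}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $2<r<p$, and let $\phi\le\psi$ be rates with $J_\kappa(\phi)<\infty$ and $J_{\kappa^*}(\psi)<\infty$. Then there are a standard Brownian motion $B$ and a random vector $\xi\in\U_+$, independent of $B$, such that
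\begin{align}
N_n-nv&=N_n^*+O(\phi(n))\quad a.s.,\label{mainN}\\
Y_n-nv&=Y_n^*+R_n+O(\psi(n))+o(n^{1/r})\quad a.s.\label{mainY}
\end{align}
If $\rho\le1/2$, then $\xi=0$. If $\rho>1/2$, then $\xi$ has a density on $\U_+$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose the urn is homogeneous and satisfies Assumption \ref{A1}. Let $\psi$ be a rate with $J_{\kappa^*}(\psi)<\infty$. Then $B$ and $\xi$, with the properties stated in Theorem \ref{T1}, can be chosen so that almost surely
$$(Y_n-nv,N_n-nv)-(Y_n^*,N_n^*)=
\begin{cases}O(\psi(n)),&\text{if }\E e^{c\|D_1\|}<\infty\text{ for some }c>0,\\
O(\psi(n))+o(n^{1/r}),&\text{if }\E\|D_1\|^r<\infty,\ r>2.\end{cases}$$
\end{theorem}

The next theorem shows that these rates are optimal.

\begin{theorem}\label{T3}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let the urn, a standard Brownian motion $B$ and a random vector in $\U_+$ have any joint law, and define $Y^*,N^*$ from the last two by (\ref{star}). Let $\phi$ be a rate.
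\begin{itemize}
\item[(a)] $\limsup_n\|N_n-nv-N_n^*\|/\log n>0$ a.s.
\item[(b)] If $J_\kappa(\phi)=\infty$, then $\limsup_n\|N_n-nv-N_n^*\|/\phi(n)=\infty$ a.s.
\item[(c)] If the urn is homogeneous, $\E\|D_1\|^4<\infty$ and $J_{\kappa^*}(\phi)=\infty$, then
$$\limsup_n\|(Y_n-nv-Y_n^*,N_n-nv-N_n^*)\|/\phi(n)=\infty\quad a.s.$$
\item[(d)] Let the urn be homogeneous. If $Y_n-nv-Y_n^*=O(n^{1/r})$ with positive probability, then $\E\|D_1\|^r<\infty$. If it is $O(\log n)$ with positive probability, then $\E e^{c\|D_1\|}<\infty$ for some $c>0$.
\end{itemize}
\end{theorem}

The obstruction in (b) is that the covariance of the draws converges slowly when $\rho$ is large. It disappears if the covariance is corrected by a function of $\xi$.

\begin{theorem}\label{T4}
Let $1/2<\rho<1$. Put $y^\xi_s=v+\xi H\lfloor s\rfloor^{H-I}$ if this vector is in $\mathcal P$, and $y^\xi_s=v$ otherwise. Replace $G$ by $G^{y^\xi}$ in (\ref{star}). Then (\ref{mainN}), under Assumptions \ref{A1} and \ref{A2}, and both conclusions of Theorem \ref{T2}, under its hypotheses on the urn, hold with $\phi(n)=\psi(n)=\log n$. No condition on $J_1$ or $J_2$ is needed. Again $\xi$ is independent of $B$.
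\end{theorem}

\begin{remark}\rm
Zhang and Hu (2009) assume $2+\epsilon$ moments and a remainder $o(n^{1-\epsilon})$ in the covariance condition. This implies Assumption \ref{A2} with $p=2+\epsilon$. For $\rho<1/2$ they assume $\sum_{m\le n}\|H_m-H\|=o(n^{1/2-\tau})$, and for $\rho=1/2$ they assume $\sum_mm^{-1/2}\|H_m-H\|<\infty$. The first condition with $\tau>0$ implies the summability in Assumption \ref{A1}, and so does the second, by Minkowski's inequality. We do not recover their $o(n^{1/2})$ bound for $\tau=0$ when this summability fails.

For $\rho\le1/2$, the pair $(Y^*,N^*)$ is the process of their Theorem 2.2. For $\rho<1/2$ they start the Gaussian process at time $0$. By Remark \ref{zero} that version may be used here as well.
\end{remark}

\begin{remark}\rm
Zhang and Hu (2009) do not require irreducibility, but it cannot be dropped from our results. Take the nonrandom rule with rows $(\rho,1-\rho)$ and $(0,1)$, where $0<\rho\le1/2$, and let $Y_{01}>0$. Then $v=(0,1)$ and the Gaussian process vanishes. But $Y_{n1}/\prod_{m<n}(1+\rho/a_m)$ is a positive $L_2$-bounded martingale, so $Y_{n1}$ has order $n^\rho$ with positive probability.
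\end{remark}

\begin{remark}\rm
By Theorem \ref{T3}(d), no $r>p$ is possible in (\ref{mainY}) under Assumption \ref{A2} alone. For non-homogeneous rules we do not settle the endpoint $r=p$.
\end{remark}

\section{Properties of the limit processes.}

For a continuous local martingale $M$, let $[M]$ be the trace of its quadratic variation $\langle M\rangle$. Each coordinate of $M$ is a time-changed Brownian motion. So Gaussian tail bounds and the Borel--Cantelli lemma give, almost surely and for all $s\le t$,
\begin{equation}\label{mod}
\|M_t-M_s\|\le C\{(1+[M]_t-[M]_s)\log[M]_t\}^{1/2}.
\end{equation}
For every $x\in\U_+$, the process $U^*_t=xt^A+G_t^y$ solves
\begin{equation}\label{sde}
dU^*_t=dB_t\,\Sigma(y_t)^{1/2}+U_t^*A\,\frac{dt}t ,
\end{equation}
and its second component is $\int_1^tdB^{(2)}_s\Sigma_2(y_s)^{1/2}$. The Jordan form of $A$ shows that $G_t^y$ has variance $O(t\log^Ct)$. Consequently, almost surely,
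\begin{equation}\label{size}
G^y_t=O(t^{1/2+\eta}),\qquad\sup_{n\le t\le n+1}\|U^*_t-U^*_n\|=O(\sqrt{\log n}),\qquad U^*_tS_+t^{-A}\to x .
\end{equation}

We use the exact coupling theorem of Goldstein (1979); see also Thorisson (2000, Chapter 4). Consider two random sequences in a Polish space. If the total variation distance between the laws of their tails from index $k$ on tends to $0$, then they can be coupled to agree from some finite random index on.

\begin{proposition}\label{exact}
Let $y^x_s\in\mathcal P$ be measurable in $(x,s)\in\U_+\times[1,\infty)$, and let $t_0\ge1$. Let $\xi_0$ be standard normal in $\U_+$ and independent of $B$. Suppose that the law of a continuous process $(\widetilde G_t)_{t\ge t_0}$ is absolutely continuous with respect to that of $(\xi_0t^A+G_t^{y^{\xi_0}})_{t\ge t_0}$. Then, on a larger space, there are a standard Brownian motion $B$ and an independent vector $\xi$, with a density on $\U_+$, such that almost surely
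$$\widetilde G_t=\xi t^A+G^{y^\xi}_t\quad\text{for all large }t.$$
\end{proposition}

\pf We first show that $G^y$ has a trivial tail $\sigma$-field. Let $\mathcal H_T$ be the closed span in $L_2$ of the coordinates of $G^y_t$, $t\ge T$. It lies in the closed span of the increments of $B$ after $T$ and the coordinates of $\int_1^TdB_s\Sigma(y_s)^{1/2}s^{-A}S_-$. Suppose $\int_1^\infty dB_sf(s)$ belongs to every $\mathcal H_T$. Then $f(s)=\Sigma(y_s)^{1/2}s^{-A}S_-u_T'$ a.e.\ on $[1,T]$, for some $u_T$. The column $S_-u_T'$ cannot depend on $T$. If it is not zero, the Jordan form gives $\|f(s)\|\ge cs^{-1/2}$, which is impossible in $L_2$. So $\bigcap_T\mathcal H_T=\{0\}$. Hence, for every Wiener integral $\Xi$, we have $\E[e^{i\Xi}|\sigma(\mathcal H_T)]\to\E e^{i\Xi}$ in $L_2$. These exponentials span $L_2$, so the tail is trivial.

By (\ref{size}), the limit $\xi=\lim\widetilde G_tS_+t^{-A}$ exists, and its law is absolutely continuous with respect to that of $\xi_0$. For almost every $x$, the law of $\widetilde G$ given $\xi=x$ is absolutely continuous with respect to that of $xt^A+G_t^{y^x}$. By reversed martingale convergence and tail triviality, the total variation distance between their restrictions to $[T,\infty)$ tends to $0$.

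Let $\xi'$ have the law of $\xi$ and be independent of $B$. After integration over $x$, the exact coupling theorem applies to the sequences
$$\big(\xi,\ \widetilde G|_{[k,k+1]}\big)_k\qquad\text{and}\qquad\big(\xi',\ (\xi't^A+G_t^{y^{\xi'}})|_{[k,k+1]}\big)_k .$$
In the resulting coupling $\xi=\xi'$. All other variables are attached by their regular conditional laws. \qed

\begin{proposition}\label{girs}
Under a probability $\Q$, let $B$ be a standard Brownian motion in some filtration and let $f$ be progressively measurable. Let
$$d\widetilde G_t=dB_t\,\Sigma^{1/2}+(\widetilde G_tA/t+f_t)\,dt,\qquad\widetilde G_1=0 .$$
If $\P\ll\Q$ and $\int_1^\infty\|f_t\|^2dt<\infty$ $\P$-a.s., then under $\P$ the process $\widetilde G$ satisfies the hypothesis of Proposition \ref{exact} with $y^x\equiv v$ and $t_0=2$.
\end{proposition}

\pf Stop $f$ when $\int\|f\|^2$ reaches $k$, apply Girsanov's theorem, and let $k\to\infty$. This shows that the $\P$-law of $\widetilde G$ is absolutely continuous with respect to the $\Q$-law of the solution with $f=0$. On $[2,\infty)$, that solution and $\xi_0t^A+G_t$ are the same function of their value at time $2$ and of the later increments of $B$. Given those increments, the value at time $2$ is a nondegenerate Gaussian vector in both cases. So the two laws are equivalent. \qed

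\begin{remark}\label{zero}\rm
If $\rho<1/2$, the last argument also applies to the solution started at time $0$. That solution can therefore be coupled to equal $G_t$ for all large $t$.
\end{remark}

The next proposition gives the cost of keeping a martingale inside a band by means of a drift.

\begin{proposition}\label{band}
Let $M$ be a continuous local martingale with $M_1=0$ and $d[M]_t=s_t^2dt$. Let $\sigma_n\downarrow0$ and let $\phi_n>0$ be nondecreasing, with $\sum\sigma_n^4/\phi_n^2<\infty$. There is a progressively measurable $h$ with $\int_1^\infty\|h_t\|^2dt<\infty$ a.s., such that $M_n-\int_1^nh_tdt=O(\phi_n)$ a.s.\ on the event $\{s_t=O(\sigma_{\lfloor t\rfloor})\}$.
\end{proposition}

\pf Choose $\omega_n\uparrow\infty$ with $\sum\omega_n^4\sigma_n^4/\phi_n^2<\infty$, and put $\tilde\sigma_n=\min_{m\le n}\omega_m\sigma_m$. Then $\tilde\sigma_n/\sigma_n\to\infty$. On the given event, $M$ differs from $\int 1\{s_t\le\tilde\sigma_{\lfloor t\rfloor}\}dM_t$ by an eventually constant process. So we may assume that $s_t\le\sigma_{\lfloor t\rfloor}$ always.

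Write $\sigma,\phi$ for the corresponding step functions. Up to the first time at which $\|x_t\|=\phi$, solve
$$x_t=M_t-\int_1^th_sds,\qquad h_t=\frac{2\sigma^2x_t}{\phi^2-\|x_t\|^2}.$$
Let $V_t=-\ln(1-\|x_t\|^2/\phi^2)$. By It\^o's formula, between integer times the drift of $\sigma^2V_t$ is at most
$$\sigma^4\,\frac{\phi^2-3\|x_t\|^2}{(\phi^2-\|x_t\|^2)^2}\le\frac{\sigma^4}{\phi^2}-\frac14\|h_t\|^2 .$$
At integer times $\sigma^2V_t$ can only decrease. Hence, if $T_k$ is the first time at which $V$ reaches $k$,
$$\E(\sigma^2V)_{t\wedge T_k}+\frac14\,\E\int_1^{t\wedge T_k}\|h_s\|^2ds\le\sum_n\frac{\sigma_n^4}{\phi_n^2}.$$
It follows that $T_k\to\infty$ a.s. So $\|x_t\|<\phi$ for all $t$, and $\E\int_1^\infty\|h_t\|^2dt<\infty$. \qed

\section{Applications.}

Evaluating the series $J_\kappa$ in Theorems \ref{T1}--\ref{T3} gives the following explicit rates.

\begin{corollary}\label{C1}
Suppose Assumptions \ref{A1} and \ref{A2} hold, and put $\rho_0=1-1/(4\kappa)$. The approximation of $N_n-nv$ by $N_n^*$ is possible with error $O(\log n)$ if and only if $\rho<\rho_0$, or $\rho=\rho_0$ and $\nu=1$. In the remaining cases the error
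$$O\big(n^{2\kappa(\rho-\rho_0)}(\log n)^{2\kappa(\nu-1)+\theta}\big)$$
is possible if and only if $\theta>1/2$. For a homogeneous urn with an exponential moment, the same holds for the pair $(Y_n,N_n)$ with $\kappa^*$ in place of $\kappa$.
\end{corollary}

When $\rho>1/2$, Theorem \ref{T1} and (\ref{size}) also show that
\begin{equation}\label{limit}
N_n-nv=\xi n^H+O(n^{1/2+\eta})\quad a.s.,
\end{equation}
where the coefficients of the large eigenvalues, collected in $\xi$, have a joint density. For balanced urns with nonrandom rules, the laws of these coefficients were studied by Chauvin, Pouyanne and Sahnoun (2011) and Mailler (2014).

Next consider the randomized play-the-winner rule with success probabilities $p_1,p_2<1$. A success adds one ball of the color drawn, and a failure adds one ball of the other color. Here $\rho=p_1+p_2-1$ and $\nu=1$. Also $\kappa=\kappa^*$, and they equal $2$ exactly when $p_1=p_2$.

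\begin{corollary}
For the randomized play-the-winner rule, $(Y_n,N_n)$ has a Gaussian approximation (\ref{star}) with error $O(\log n)$ if and only if $p_1+p_2\le7/4$ or $p_1=p_2\le15/16$.
\end{corollary}

When $p_1=p_2$ and the urn starts with one ball, $S_{n+1}=Y_{n1}-Y_{n2}$ is the elephant random walk with memory parameter $p_1$ (Baur and Bertoin, 2016). Coletti, Gava and Sch\"utz (2017) proved a strong invariance principle for it when $\rho\le1/2$. By (\ref{sde}), the process $S^*_t=Y^*_{t1}-Y^*_{t2}$ solves $dS^*_t=d\beta_t+\rho S^*_tdt/t$. The Brownian motion $\beta$ is standard, since its variance is $\rho^2+4p_1(1-p_1)=1$. Theorem \ref{T2} therefore gives, almost surely,
$$S_n=O(\log n)+\begin{cases}n^\rho\int_1^ns^{-\rho}d\beta_s,&\rho\le1/2,\\[2pt]
n^\rho\big(\xi-\int_n^\infty s^{-\rho}d\beta_s\big),&1/2<\rho\le7/8,\end{cases}$$
where $\xi$ is now a real random variable independent of $\beta$.

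\section{Proof of the approximation theorems.}

Put $M_{n1}=\sum_{m\le n}(X_m-\pi_m)$. Decompose the martingale $\sum_{m\le n}X_m(D_m-H_m)$ as $Z_n+Z_n^\perp$, with $Z_n\in\mathcal R$ and $Z_n^\perp\perp\mathcal R$. Write
$$K_n=N_n-nv,\qquad U_n=(K_n,Z_n),\qquad M_n=(M_{n1},Z_n).$$
Then
\begin{equation}\label{Y}
Y_n-nv=K_nH+Z_n+R_n+Z_n^\perp+Y_0 .
\end{equation}
In the homogeneous case $R_n=Z_n^\perp=0$, and Assumption \ref{A2} follows from the moment conditions. The task is thus to approximate $U_n$. Let
$$\delta_n=\sup_{m\ge n}\max\{m^{\rho-1}\log^{\nu-1}m,\ m^{-1/3}\}.$$

\begin{lemma}\label{L1}
Almost surely, $Z_n^\perp=o(n^{1/p})$, $U_n=O(n\delta_n)$, and
\begin{equation}\label{lin}
(\pi_{n+1}-v,0)=U_nA/n+e_n\quad\text{with}\quad\sum_n\|e_n\|^2<\infty .
\end{equation}
\end{lemma}

\pf Each $V_k$ vanishes on $\mathcal R^\perp$, because $v_k>0$. So by Assumption \ref{A2} the predictable variation of $Z_n^\perp$ is $O(n^{3/p-1/2})$. The martingale strong law gives $Z_n^\perp=O(n^{3/(2p)-1/4}\log n)=o(n^{1/p})$. It also gives $M_n=O(n^{1/2+\eta})$. Assumption \ref{A1} gives $R_n=o(n^{1/2})$. Hence $a_n-n=O(n^{1/2+\eta})$ by (\ref{Y}).

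Since $a_n(\pi_{n+1}-v)=Y_n\Pi$, we have
\begin{equation}\label{pi}
n(\pi_{n+1}-v)=K_nH+Z_n\Pi+(Y_0+R_n+Z_n^\perp)\Pi+(n-a_n)(\pi_{n+1}-v).
\end{equation}
As $\pi_{n+1}$ is bounded, this yields
\begin{equation}\label{pi2}
\pi_{n+1}-v=K_nH/n+O(n^{-1/2+\eta}).
\end{equation}
Summing, and writing $K_t=K_{\lfloor t\rfloor}$, we get $K_t=f_t+\int_1^tK_sH\,ds/s$ with $f_t\in\mathcal E$ and $f_t=O(t^{1/2+\eta})$. Therefore
$$K_t=f_t+\int_1^tf_sH(t/s)^H\,\frac{ds}s .$$
On $\mathcal E$ we have $\|a^H\|\le Ca^\rho\log^{\nu-1}a$ for $a\ge1$. Taking $\eta$ small, with $1/2+\eta\ne\rho$, gives $K_n=O(n\delta_n)$. So $\pi_{n+1}-v=O(\delta_n)$, and (\ref{pi}) shows that
$$\|e_n\|\le C\big\{(\|R_n\|+n^{1/p})/n+n^{-1/2+\eta}\delta_n\big\}.$$
This is square summable for small $\eta$. \qed

We now fix the drawing probabilities in advance on blocks. Take $b>2$ and $\rho'$ with $\max(\rho,2/3)<\rho'<1$. Put
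$$n_j=\lfloor j^b\rfloor,\qquad I_j=(n_j,n_{j+1}],\qquad L_j=n_{j+1}-n_j\asymp j^{b-1}\asymp n_j^{1-1/b}.$$
If $\|U_{n_j}\|\le c_0n_j^{\rho'}$, let $\widehat U_j$ be a nearest point to $U_{n_j}$ in a fixed lattice spanning $\U$. Otherwise let $\widehat U_j=0$. The rounding leaves finitely many values for each $j$, so the couplings below can be chosen measurably. Define $q_1=\pi_1$ and
$$(q_{m+1}-v,0)=\widehat U_j(m/n_j)^AA/m,\qquad n_j\le m<n_{j+1},$$
and write $q(t)=q_{\lfloor t\rfloor+1}$. If the constant $c_0$ is small, then $q(t)\in\mathcal P$ and $\|q(t)-v\|\le Ct^{\rho'-1}$. The total variation of $q$ within each block is bounded. These bounds are nonrandom.

\begin{lemma}\label{L2}
Almost surely, $q_m-v=O(\delta_m)$ and $\sum_m\|(q_{m+1}-v,0)-U_mA/m\|^2<\infty$.
\end{lemma}

\pf By Lemma \ref{L1}, $\widehat U_j=U_{n_j}+O(1)$, which gives the first claim. Within block $j$ put $d_m=U_m-\widehat U_j(m/n_j)^A$. By (\ref{lin}),
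$$d_{m+1}-d_m=d_mA/m+(M_{m+1}-M_m)+e_m+O(1/n_j).$$
Gronwall's inequality gives
$$\max_m\|d_m\|\le C\Big(1+\max_{m\in I_j}\|M_m-M_{n_j}\|+\sum_{n_j\le m<n_{j+1}}\|e_m\|\Big).$$
The maximum on the right has second moment $O(L_j)$, and $\sum_j(L_j/n_j)^2<\infty$. The square of the last sum is at most $L_j\sum\|e_m\|^2$. Hence $\sum_jL_jn_j^{-2}\max\|d_m\|^2<\infty$, which proves the second claim. \qed

The law $\P$ of the urn is built from two kinds of kernels: one for the draw, and one for the rule and the response. Fix versions of the latter such that, for every history, the rule is independent of the draw and has a finite $p$th moment. In the homogeneous case we give it its common law. Then $H_m$, $V_{mk}$, $U_m$, $q_m$ and
$$\mu_m=1+\E[\|D_m\|^p|\F_{m-1}]$$
are defined for every history. Let $\Q$ be the law obtained by keeping these kernels and drawing $X_m$ with probabilities $q_m$.

We recall the Kabanov--Liptser--Shiryaev criterion (Shiryaev, 1996, Chapter VII, \S6). Suppose that each successive conditional law of a sequence under $\P$ is absolutely continuous with respect to the one under $\Q$. If their squared Hellinger distances have a $\P$-a.s.\ finite sum, then $\P\ll\Q$. Here these squared distances are at most $C\|\pi_m-q_m\|^2$. So Lemmas \ref{L1} and \ref{L2} give
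\begin{equation}\label{ac}
\P\ll\Q .
\end{equation}
On any extension of the space carrying $\Q$, we extend $\P$ as $(d\P/d\Q)\,\Q$. This preserves the law of the urn. Let $\Omega_0$ be the set of histories for which the conclusions of the two lemmas and the covariance condition in Assumption \ref{A2} hold, and $\sum_m\mu_mm^{-1-\eta}<\infty$ for every $\eta>0$. Then $\P(\Omega_0)=1$.

The following is a special case of a theorem of Zaitsev (1998). See Zaitsev (2002), Theorem 2, Corollary 1 and Section 3.

\begin{lemma}\label{Z}
Let $\zeta_1,\dots,\zeta_L$ be independent centered vectors in $\mathbb R^k$ with identity covariance. Suppose $\tau\ge1$ and $\E\|\zeta_i\|^l\le\frac12l!\,\tau^{l-2}$ for all $l\ge3$. They can be coupled with independent standard normal vectors $\gamma_i$ so that
$$\P\Big(\max_{n\le L}\Big\|\sum_{i\le n}(\zeta_i-\gamma_i)\Big\|>C_k\tau(\log L+x)\Big)\le e^{-x},\qquad x>0 .$$
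\end{lemma}

Put $\overline M_n=\sum_{m=2}^n(X_m-q_m,\,Z_m-Z_{m-1})$, so that
\begin{equation}\label{U}
U_n=U_1+\overline M_n+\int_1^n(q(s)-v,0)\,ds .
\end{equation}

\begin{proposition}\label{block}
On an extension of the space there are a filtration, a standard $\Q$-Brownian motion $B$ in this filtration, and a process $g$ with the following properties. On $[n_j,n_{j+1})$, the processes $q$ and $g$ are known at time $n_j$. Put $\Gamma_t=\int_1^tdB_s\Sigma(q(s))^{1/2}$. Then $\Q$-a.s.\ on $\Omega_0$ we have $\int_1^\infty\|g_t\|^2dt<\infty$, and the remainder $\overline M_n-\Gamma_n-\int_1^ng_tdt$ is
\begin{itemize}
\item[(i)] $O(\log n)$, if the urn is homogeneous with an exponential moment;
\item[(ii)] $o(n^{1/r})$, if the urn is homogeneous, $\E\|D_1\|^r<\infty$ and $b>2r/(r-2)$;
\item[(iii)] $O(\log n)$ in its first component and $O(n^\alpha\sqrt{\log n})$ in its second, in the general case, if $\alpha:=(1-1/b)/2>1/p$.
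\end{itemize}
\end{proposition}

\pf We work under $\Q$ and construct the blocks in turn. Let $\G_j$ be generated by everything constructed before block $j$. The increments of $B$ on $I_j$ will be Brownian and independent of $\G_j$. The filtration is then $\G_j\vee\sigma(B_s,s\le t)$ for $n_j\le t<n_{j+1}$.

Let $\Delta_j$ be the maximum over integers $n\in I_j$ of the norm of $\overline M_n-\overline M_{n_j}-(\Gamma_n-\Gamma_{n_j})$. Let $\varepsilon_j$ be the value of this vector at $n=n_{j+1}$. For $\G_j$-measurable numbers $\theta_j\in[0,1]$, put
\begin{equation}\label{debt}
z_1=0,\qquad z_{j+1}=(1-\theta_j)z_j+\varepsilon_j,\qquad g_t=\theta_jz_j/L_j\quad(n_j\le t<n_{j+1}).
\end{equation}
The remainder equals $z_j$ at time $n_j$, and its norm is at most $\|z_j\|+\Delta_j$ on $I_j$. Moreover
$$\int_1^\infty\|g_t\|^2dt=\sum_j\theta_j^2\|z_j\|^2/L_j .$$

\smallskip
{\it Case (i).} Given $\G_j$, the vectors $\zeta_m=(\overline M_m-\overline M_{m-1})\Sigma(q_m)^{-1/2}$, $m\in I_j$, are independent and centered, with identity covariance on $\U$. They satisfy the condition of Lemma \ref{Z} with a constant $\tau$. Couple them with the increments $B_m-B_{m-1}$, and sample the other variables of the block from their conditional laws. The function $\Sigma(q_m)^{1/2}$ has bounded variation in the block. So summation by parts and the Borel--Cantelli lemma give $\Delta_j=O(\log j)$. Take $\theta_j=1$. Then $z_j=\varepsilon_{j-1}$, and $\sum_j(\log j)^2/L_j<\infty$ because $b>2$.

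\smallskip
{\it Case (ii).} Now $\|\zeta_m\|\le C(1+\|D_m\|)$. Put $\eta=1/(2br)$ and $\tau_j=n_j^{1/r-\eta}$. Let $\zeta_m'$ be the conditionally centered version of $\zeta_m1\{\|\zeta_m\|\le\tau_j\}$. Its covariance $C_m$ satisfies $\|C_m-I\|\le C\tau_j^{2-r}$. For large $j$ we apply Lemma \ref{Z} to $\zeta_m''=\zeta_m'C_m^{-1/2}$, and for the finitely many other $j$ we use any coupling. The partial sums of $\zeta_m-(B_m-B_{m-1})$ over the block have four parts.
\begin{itemize}
\item The coupling error of the $\zeta''_m$ is $O(\tau_j\log j)$.
\item By Bernstein's maximal inequality, the partial sums of $\zeta_m'-\zeta_m''$ are $O(\tau_j^{2-r}\sqrt{L_j\log j}+\tau_j\log j)$.
\item The centering terms add up to $O(L_j\tau_j^{1-r})$.
\item The block has three or more values $\|\zeta_m\|>\tau_j$ with probability $O((L_j\tau_j^{-r})^3)=O(j^{-3/2})$. So eventually it has at most two. Each is $o(n_j^{1/r})$, since $\|D_m\|=o(m^{1/r})$ a.s.
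\end{itemize}
By the choice of $\eta$, all four parts are $o(n_j^{1/r})$. Summation by parts gives $\Delta_j=o(n_j^{1/r})$. Take $\theta_j=1$, and note that $\sum_jn_j^{2/r}/L_j<\infty$ because $b(1-2/r)>2$.

\smallskip
{\it Case (iii).} Under $\Q$ all the draws of a block can be sampled before its rules. Couple them with $B^{(1)}$ as in case (i), and treat the first component as there. From now on $\Delta_j,\varepsilon_j,z_j,\theta_j$ refer to the second component. We embed $Z$ in a continuous martingale, as in Eldan, Mikulincer and Zhai (2020). We then complete its quadratic variation, a device used by Bolthausen (1982).

Generate each $D_m$ as a function of the history and of an auxiliary Brownian path on $[m-1,m]$, and then generate the response. Let $\K_t$ be the resulting filtration, in which the draws and $B^{(1)}$ on $I_j$ are known at time $n_j$. Interpolate $Z$ by
$$Z_t=Z_{m-1}+\E[Z_m-Z_{m-1}|\K_t],\qquad m-1\le t\le m .$$
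By martingale representation, this is a continuous local martingale. Put
$$x_j=\sup_{t\in I_j}\Big\|\langle Z\rangle_t-\langle Z\rangle_{n_j}-\int_{n_j}^t\Sigma_2(q(s))ds\Big\| .$$
We claim that, almost surely on $\Omega_0$,
\begin{equation}\label{x}
\sum_j(x_j/L_j)^2\log j<\infty .
\end{equation}

Let $Q_m=\langle Z\rangle_m-\langle Z\rangle_{m-1}$. With all matrices compressed to $\mathcal R$,
$$Q_m-\Sigma_2(q_m)=\Big(Q_m-\sum_kX_{mk}V_{mk}\Big)+\sum_k(X_{mk}-q_{mk})V_{mk}+\sum_kq_{mk}(V_{mk}-V_k).$$
The first term is a martingale difference for $(\K_m)$, and the second is one for $(\F_m)$. By the Burkholder--Davis--Gundy inequality, these two terms and $Q_m$ have conditional moments of order $p/2$ at most $C\mu_m$. Let $x_j'$ be the sum of $1$, of $\max_{I_j}\|Q_m\|$, and of the maximal partial sums of these two terms over $I_j$.

On $\Omega_0$ the series $\sum_m\mu_mm^{-p\alpha}\log m$ converges, because $p\alpha>1$. Stop just before its partial sums exceed a given constant. This is a stopping time for both filtrations. Since $1<p/2\le2$, Burkholder's inequality bounds the expectation of the stopped $(x'_j)^{p/2}$ by $C$ times the expectation of the stopped $\sum_{I_j}\mu_m$, plus a constant. As $L_j^{p/2}\asymp n_j^{p\alpha}$, we obtain
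$$\sum_j(x_j'/L_j)^{p/2}\log j<\infty\quad\text{a.s.\ on }\Omega_0 .$$
By summation by parts, the partial sums of the third term are $O(n_j^{3/p-1/2})$ on $\Omega_0$. Also $\sum_j(n_j^{3/p-1/2}/L_j)^2\log j<\infty$, again because $\alpha>1/p$. This proves (\ref{x}).

Next put
$$C_j=\int_{I_j}\Sigma_2(q(s))ds,\qquad C_j(t)=C_j-(\langle Z\rangle_t-\langle Z\rangle_{n_j}).$$
Let $T_j$ be the first time at which $C_j(t)$ is singular on $\mathcal R$, or $n_{j+1}$ if this is earlier. With a new standard normal vector $\gamma_j$, define
$$\Xi_j=Z_{T_j}-Z_{n_j}+\gamma_jC_j(T_j)^{1/2}.$$
The local martingale $\exp\{i(Z_t-Z_{n_j})u'-\frac12uC_j(t)u'\}$, stopped at $T_j$, is bounded. Hence $\Xi_j$ has law $N(0,C_j)$ given $\K_{n_j}$. Sample $B^{(2)}$ on $I_j$ as a Brownian motion conditioned on $\int_{I_j}dB^{(2)}_s\Sigma_2(q(s))^{1/2}=\Xi_j$. It is then a Brownian motion independent of $\K_{n_j}$, and so of $\G_j$ and of $B^{(1)}$ on $I_j$.

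Uniform positive definiteness gives $n_{j+1}-T_j\le Cx_j$. So both $\|C_j(T_j)\|$ and $[Z]_{n_{j+1}}-[Z]_{T_j}$ are at most $Cx_j$. Now
$$\varepsilon_j=Z_{n_{j+1}}-Z_{T_j}-\gamma_jC_j(T_j)^{1/2}.$$
Produce $\gamma_j$ by a Brownian motion run during an extra unit of time after block $j$. Then the $\varepsilon_j$ are successive increments of a continuous local martingale, whose bracket grows by at most $Cx_j$ during the $j$th increment. On $\Omega_0$ we have $x_j=o(L_j)$, so (\ref{mod}) gives
\begin{equation}\label{eps}
\Delta_j=O(\sqrt{L_j\log j}),\qquad\Big\|\sum_{i=l}^{j-1}\varepsilon_i\Big\|\le C\Big\{\Big(1+\sum_{i=l}^{j-1}x_i\Big)\log j\Big\}^{1/2}\quad(l<j).
\end{equation}

Choose $\theta_1=0$ and $\theta_j=\min(1/2,\,x_{j-1}/L_{j-1})$. For fixed $j$ put $w_0=0$ and $w_l=\prod_{i=l+1}^{j-1}(1-\theta_i)$, $1\le l<j$. These weights increase to $w_{j-1}=1$, and (\ref{debt}) gives
$$z_j=\sum_{l=1}^{j-1}(w_l-w_{l-1})\sum_{i=l}^{j-1}\varepsilon_i .$$
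Moreover
$$\sum_{i=l}^{j-1}x_i\le CL_j\sum_{i=l+1}^j\theta_i\le CL_j\big(1+\ln(1/w_l)\big).$$
By (\ref{eps}),
$$\|z_j\|\le C\sqrt{L_j\log j}\int_0^1\big(1+\ln(1/w)\big)dw=2C\sqrt{L_j\log j}.$$
This is the required bound on the remainder. Finally, $\sum_j\theta_j^2\|z_j\|^2/L_j\le C\sum_j\theta_j^2\log j$, which is finite by (\ref{x}). \qed

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.} For Theorem \ref{T1} use case (iii) of Proposition \ref{block} with $1/p<\alpha<1/r$. Then $b>2$, since $p\le4$. For Theorem \ref{T2} use case (i) or (ii), and put $\phi=\psi$. We may replace $\phi$ and $\psi$ by their minima with $Cn^{1/2-\eta}$, since the two series still converge when $\eta$ is small.

Consider the martingale
$$\Gamma_t-B_t\Sigma^{1/2}=\int_1^tdB_s\{\Sigma(q(s))^{1/2}-\Sigma^{1/2}\}.$$
For $x\in\mathcal E$,
\begin{equation}\label{sig}
\Sigma_1(v+x)-\Sigma_1=\{{\rm diag}(x)-x'v-v'x\}-x'x .
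\end{equation}
The part in braces vanishes when $\kappa=2$. Also $\Sigma_2(y)$ is constant when $\kappa^*=2$. So, on $\Omega_0$, the two blocks of the integrand are $O(\delta_{\lfloor s\rfloor}^\kappa)$ and $O(\delta_{\lfloor s\rfloor}^{\kappa^*})$. Apply Proposition \ref{band} to each component. We obtain a progressively measurable, square integrable $h$ such that
$$\Gamma_n-B_n\Sigma^{1/2}-\int_1^nh_sds=\big(O(\phi(n)),\,O(\psi(n))\big)\quad\Q\text{-a.s.\ on }\Omega_0 .$$

Define
$$\widetilde G_t=B_t\Sigma^{1/2}+\int_1^t\{(q(s)-v,0)+g_s+h_s\}\,ds .$$
By (\ref{U}), the difference $U_n-\widetilde G_n$ is the remainder of Proposition \ref{block} plus $(O(\phi(n)),O(\psi(n)))$. In particular it is $O(n^{1/2-\eta})$ for some $\eta>0$. The process $\widetilde G$ solves the equation of Proposition \ref{girs} with
$$f_t=(q(t)-v,0)-\widetilde G_tA/t+g_t+h_t .$$
For $m=\lfloor t\rfloor$ we have $\widetilde G_t/t-U_m/m=O(m^{-1/2-\eta})$. Lemma \ref{L2} therefore shows that $\int_1^\infty\|f_t\|^2dt<\infty$, $\Q$-a.s.\ on $\Omega_0$. By (\ref{ac}), all these statements hold $\P$-a.s.

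Propositions \ref{girs} and \ref{exact} now give, under $\P$, a new Brownian motion and an independent $\xi$ with $\widetilde G_t=\xi t^A+G_t$ for all large $t$. The theorems follow from (\ref{Y}) and Lemma \ref{L1}. \qed

\noindent{\bf Proof of Theorem \ref{T4}.} Apply Proposition \ref{block} with $b$ so large that also $\sum_jn_j^{2\rho'-2}<\infty$. Put
$$\widetilde G_t=\Gamma_t+\int_1^t\{(q(s)-v,0)+g_s\}\,ds .$$
Then $U_n-\widetilde G_n$ satisfies the bounds of that proposition. As in the preceding proof,
$$d\widetilde G_t=dB'_t\,\Sigma(q(t))^{1/2}+\widetilde G_tA\,dt/t,\qquad B'_t=B_t+\int_1^tf_sds,$$
where $f$ is progressively measurable and $\P$-a.s.\ square integrable. We shall keep the values $\widetilde G_{n_j}$ and modify the bridges between them.

For a $\mathcal P$-valued function $y$ and a Brownian path $W$ on block $j$, define
$$F^y_t(W)=\int_{n_j}^tdW_s\,\Sigma(y_s)^{1/2}(t/s)^A,\qquad C_j^y={\rm Var}\,F^y_{n_{j+1}},$$
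$$\Phi_t^y(\chi,W)=F_t^y(W)+\big(\chi-F^y_{n_{j+1}}(W)\big)(C_j^y)^{-1}{\rm Cov}(F^y_{n_{j+1}},F_t^y).$$
The eigenvalues of $C_j^y$ have order $L_j$. Given $W$, put $\chi=F^y_{n_{j+1}}(W)$. In the regression of $W$ on $\chi$, replace $\chi$ by an independent copy, and call the resulting path $W'$. Then $W'$ is a Brownian motion independent of $\chi$, and $F^y(W)=\Phi^y(\chi,W')$.

Perform this construction on each block with $y=q$ and with the increments of $B'$ as $W$. It produces pairs $(\chi_j,W_j)$ such that
\begin{equation}\label{rep}
\widetilde G_t=\widetilde G_{n_j}(t/n_j)^A+\Phi^q_t(\chi_j,W_j),\qquad t\in I_j .
\end{equation}
Let $\mathsf m$ be the product over $j$ of the laws $N(0,C_j^v)\otimes\text{Wiener}$. If $B'$ were a Brownian motion in the filtration, then $(\chi_j,W_j)$ would have conditional law $N(0,C_j^q)\otimes\text{Wiener}$ given the past. Its squared Hellinger distance from the $j$th factor of $\mathsf m$ is at most $Cn_j^{2\rho'-2}$. By convexity, this bound persists when we condition only on the earlier pairs. The Kabanov--Liptser--Shiryaev criterion, together with Girsanov's theorem for the stopped versions of $f$, shows that the $\P$-law of $(\chi_j,W_j)_{j\ge1}$ is absolutely continuous with respect to $\mathsf m$.

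By (\ref{limit}), $U_n=\xi n^A+O(n^{1/2+\eta})$. Since $U_n-\widetilde G_n=o(n^{1/2})$, we have
\begin{equation}\label{xi}
\xi=\sum_{j\ge1}\chi_jn_{j+1}^{-A}S_+ .
\end{equation}
Define $\widehat G$ by the right side of (\ref{rep}) with $y^\xi$ in place of $q$. For large $j$, both the supremum and the total variation of $q-y^\xi$ within block $j$ are
$$O(\|\widehat U_j-\xi n_j^A\|/n_j)=O(n_j^{-1/2+\eta}).$$
Also $\|\chi_j\|+\sup\|W_j\|=O(\sqrt{L_j\log j})$, because this holds $\mathsf m$-a.e. Integration by parts gives
$$\sup_{t\in I_j}\|\widehat G_t-\widetilde G_t\|=O\big(n_j^{-1/2+\eta}\sqrt{L_j\log j}\big)=o(1)\qquad\text{for }\eta<1/(2b).$$

On $[n_2,\infty)$, the process $\widehat G$ is a fixed function of $\chi_1=\widetilde G_{n_2}$ and $(\chi_j,W_j)_{j\ge2}$. The process $\xi_0t^A+G_t^{y^{\xi_0}}$ of Proposition \ref{exact} is the same function of its own value at $n_2$ and of its own pairs, constructed with $y=y^{\xi_0}$. Given $\xi_0$, these pairs for $j\ge2$ have a law equivalent to the corresponding part of $\mathsf m$, by Kakutani's theorem. They are also conditionally independent of $G^{y^{\xi_0}}_{n_2}S_-$, which is nondegenerate Gaussian on $\U S_-$. For fixed pairs, (\ref{xi}) makes the $S_+$-component of the value at $n_2$ an invertible affine function of $\xi_0$. So the value at $n_2$ and the pairs have a joint law equivalent to the corresponding marginal of $\mathsf m$.

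Thus Proposition \ref{exact} applies to $\widehat G$ with $t_0=n_2$. Together with (\ref{Y}), this proves the theorem. \qed

\section{Proof of the converse theorem.}

Write $W_t=B_t^{(1)}\Sigma_1^{1/2}$. By (\ref{sde}),
\begin{equation}\label{Nstar}
N_t^*=N_1^*+W_t+\int_1^t(N_s^*H+Z_s^*\Pi)\,\frac{ds}s,
\end{equation}
and the integrand tends to $0$ by (\ref{size}).

\medskip\noindent{\bf Proof of (a).} Take consecutive integer intervals of lengths $l_i=\lceil c\log i\rceil$. If $c$ is small, the probabilities that the first coordinate of $W$ increases by more than $3l_i$ over the $i$th interval have an infinite sum. By independence this happens infinitely often. The first coordinate of $K_n$ changes by at most $l_i$ over the same interval. So the error is at least $(1-o(1))l_i$ at one of the endpoints, and these endpoints are $O(i\log i)$. \qed

\noindent{\bf Proof of (d).} By (\ref{size}), the increments of $Y_n^*$ are $O(\sqrt{\log n})$. So the first hypothesis gives $X_nD_n=O(n^{1/r})$ with positive probability. Since $\pi_n\to v$ and $v$ is positive, the conditional Borel--Cantelli lemma gives $\sum_n\P(\|D_1\|>Cn^{1/r})<\infty$ for some $C$. The same argument works with $\log n$ in place of $n^{1/r}$. \qed

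\noindent{\bf Proof of (b).} We compare the empirical covariances of $M_{n1}$ and $W$ over windows of a suitable length. Divergence of $J_\kappa(\phi)$ forces $\rho\ge3/4$.

Put $\sigma(t)=(t^{\rho-1}\log^{\nu-1}t)^\kappa$ and $\omega_k=2^k\sigma(2^k)^4/\phi(2^{k+1})^2$. Then $\sum\omega_k=\infty$. Choose $0<\omega_k'\le1$ with $\omega_k'=o(\omega_k)$ and $\sum\omega_k'=\infty$. Keep only the large $k$ with $\omega_k'\ge k^{-2}$, and let $\ell_k$ be an even integer nearest to $2^k\sigma(2^k)^2/\omega_k'$. Then
\begin{equation}\label{win}
\ell_k\to\infty,\qquad\sum_k\ell_k2^{-k}<\infty,\qquad\phi(2^{k+1})/\sqrt{\ell_k}=o(\sigma(2^k)).
\end{equation}
Place $\lfloor2^k/\ell_k\rfloor$ consecutive windows of length $\ell_k$ in $(2^k,2^{k+1}]$. List all the windows as $(t_i,t_i+T_i]$, and put $\sigma_i=\sigma(t_i)$. The windows of level $k$ contribute a quantity of order $\omega_k'$ to $\sum\sigma_i^2$. Hence
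$$s_n:=\sum_{i\le n}\sigma_i^2\to\infty .$$
For a sequence $x$ put $\nabla_ix=T_i^{-1/2}(x_{t_i+T_i}-2x_{t_i+T_i/2}+x_{t_i})$. Let $u_i=\nabla_iM_{\cdot1}$ and $w_i=\nabla_iW$.

First we show that the two sequences are close if the approximation holds. By (\ref{lin}), (\ref{size}) and (\ref{Nstar}), the difference $M_{n1}-W_n$ equals, up to a constant,
$$(K_n-N_n^*)-\sum_{m<n}\frac{(K_m-N_m^*)H}m-\sum_{m<n}\frac{(Z_m-Z_m^*)\Pi}m-\sum_{m<n}e_m^*,$$
where $\sum\|e_m^*\|^2<\infty$. Consider the event $\mathcal A=\{K_n-N_n^*=O(\phi(n))\}$. On $\mathcal A$, the first two terms contribute $o(\sigma_i)$ to $u_i-w_i$, by (\ref{win}). The contributions of the last term are square summable, by the Cauchy--Schwarz inequality. The contribution of $Z$ is at most
$$CT_i^{1/2}\max_{t_i\le m\le t_i+T_i}\|Z_m/m-Z_{t_i}/t_i\| .$$
This has second moment $O(T_i^2/t_i^2)$, which is summable by (\ref{win}). The same holds for $Z^*$. Hence
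\begin{equation}\label{close}
\sum_{i\le n}\|u_i-w_i\|^2=o(s_n)\quad\text{a.s.\ on }\mathcal A .
\end{equation}

Next we show that their covariances differ. Let $\xi$ be the limit variable of the urn in (\ref{limit}), and put
$$x_i=\xi Ht_i^{H-I},\qquad\Theta_i=\Sigma_1(v+x_i)-\Sigma_1 .$$
Take a Jordan block of order $\nu$ whose eigenvalue has real part $\rho$. One of the corresponding coordinates of $x_i$ has modulus asymptotic to $t_i^{\rho-1}\log^{\nu-1}t_i$ times the modulus of a nonzero linear form in $\xi$. Since $\xi$ has a density, $\|x_i\|\asymp t_i^{\rho-1}\log^{\nu-1}t_i$ a.s.

If $\kappa=1$, the linear part of (\ref{sig}) is injective on $\mathcal E$. Indeed, for $d\ge3$ its vanishing gives $x_k/v_k=-x_l/v_l$ for all $k\ne l$, so $x=0$. For $d=2$ its first entry is $x_1(1-2v_1)$. If $\kappa=2$, then $\Theta_i=-x_i'x_i$. In both cases $\|\Theta_i\|\asymp\sigma_i$ a.s. By (\ref{pi2}), (\ref{limit}) and $T_i=o(t_i)$,
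$$\overline\Sigma_i:=\frac1{T_i}\sum_{t_i<m\le t_i+T_i}\Sigma_1(\pi_m)=\Sigma_1+\Theta_i+o(\sigma_i).$$

The matrices $u_i'u_i-\overline\Sigma_i$ are martingale differences for the urn, with bounded second moments by Burkholder's inequality. The matrices $w_i'w_i-\Sigma_1$ are independent, identically distributed and centered. Since $\sum\sigma_i^2/s_i^2<\infty$, the strong law shows that the sums of either sequence, with nonrandom weights of size $O(\sigma_i)$, are $o(s_n)$. Now $\Theta_i=\sum_lP_l(\xi)\Theta_{il}$ for finitely many monomials $P_l$ and nonrandom matrices $\Theta_{il}=O(\sigma_i)$. So, whatever the joint law of the urn and $B$, almost surely for large $n$,
\begin{equation}\label{far}
\sum_{i\le n}{\rm tr}\{\Theta_i(u_i'u_i-w_i'w_i)\}=\sum_{i\le n}{\rm tr}\,\Theta_i^2+o(s_n)\ge cs_n .
\end{equation}
The strong law also gives $\sum_{i\le n}\sigma_i^2(\|u_i\|^2+\|w_i\|^2)=O(s_n)$. By the Cauchy--Schwarz inequality and (\ref{close}), the left side of (\ref{far}) is therefore $o(s_n)$ on $\mathcal A$. Hence $\P(\mathcal A)=0$. \qed

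\noindent{\bf Proof of (c).} By (b), only the case $d=2$, $v_1=1/2$, $V_1\ne V_2$ remains. If both errors are $O(\phi(n))$, then $Z_n-Z_n^*=O(\phi(n))$ by (\ref{Y}). Repeat the proof of (b) with $\sigma(t)=t^{\rho-1}$, $u_i=\nabla_iZ$, $w_i=\nabla_iZ^*$ and $\Sigma_2$ in place of $\Sigma_1$. Now (\ref{close}) follows directly from (\ref{win}). We have $\Theta_i=x_{i1}(V_1-V_2)$, which has order $\sigma_i$. The fourth moment of $D_1$ bounds the second moments of $u_i'u_i$. So (\ref{far}) holds and gives the same contradiction. \qed

\begin{center}REFERENCES\end{center}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Athreya, K. B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. {\em Ann. Math. Statist.} {\bf 39} 1801--1817.
\item Bai, Z. D. and Hu, F. (2005). Asymptotics in randomized urn models. {\em Ann. Appl. Probab.} {\bf 15} 914--940.
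\item Bai, Z. D., Hu, F. and Zhang, L. X. (2002). Gaussian approximation theorems for urn models and their applications. {\em Ann. Appl. Probab.} {\bf 12} 1149--1173.
\item Baur, E. and Bertoin, J. (2016). Elephant random walks and their connection to P\'olya-type urns. {\em Phys. Rev. E} {\bf 94} 052134.
\item Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. {\em Ann. Probab.} {\bf 10} 672--688.
\item Borovkov, K. (2019). Gaussian process approximations for multicolor P\'olya urn models. arXiv:1912.09665.
\item Chauvin, B., Pouyanne, N. and Sahnoun, R. (2011). Limit distributions for large P\'olya urns. {\em Ann. Appl. Probab.} {\bf 21} 1--32.
\item Coletti, C. F., Gava, R. and Sch\"utz, G. M. (2017). A strong invariance principle for the elephant random walk. {\em J. Stat. Mech.} 123207.
\item Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. {\em Ann. Probab.} {\bf 48} 2494--2524.
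\item Goldstein, S. (1979). Maximal coupling. {\em Z. Wahrsch. Verw. Gebiete} {\bf 46} 193--204.
\item Hu, F. and Rosenberger, W. F. (2006). {\em The Theory of Response-Adaptive Randomization in Clinical Trials}. Wiley, New York.
\item Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized P\'olya urns. {\em Stochastic Process. Appl.} {\bf 110} 177--245.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. {\em Z. Wahrsch. Verw. Gebiete} {\bf 32} 111--131; {\bf 34} 33--58.
\item Kurtz, T. G. (1978). Strong approximation theorems for density dependent Markov chains. {\em Stochastic Process. Appl.} {\bf 6} 223--240.
\item Lifshits, M. and Setterqvist, E. (2015). Energy of taut strings accompanying Wiener process. {\em Stochastic Process. Appl.} {\bf 125} 401--427.
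\item Mailler, C. (2014). Describing the asymptotic behaviour of multicolour P\'olya urns via smoothing systems analysis. arXiv:1407.2879.
\item M\"uller, N. (2016). Central limit theorem analogues for multicolour urn models. arXiv:1604.02964.
\item Prodhomme, A. (2020). Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861.
\item Shiryaev, A. N. (1996). {\em Probability}, 2nd ed. Springer, New York.
\item Thorisson, H. (2000). {\em Coupling, Stationarity, and Regeneration}. Springer, New York.
\item Wei, L. J. and Durham, S. (1978). The randomized play-the-winner rule in medical trials. {\em J. Amer. Statist. Assoc.} {\bf 73} 840--843.
\item Zaitsev, A. Yu. (1998). Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. {\em ESAIM Probab. Stat.} {\bf 2} 41--108.
\item Zaitsev, A. Yu. (2002). Estimates for the strong approximation in multidimensional central limit theorem. {\em Proc. ICM 2002}, Vol. III, 107--116. arXiv:math/0304373.
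\item Zhang, L. X. (2016). Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. {\em Ann. Appl. Probab.} {\bf 26} 3630--3658.
\item Zhang, L. X. and Hu, F. (2009). The Gaussian approximation for multi-color generalized Friedman's urn model. {\em Sci. China Ser. A} {\bf 52} 1305--1326. arXiv:0812.3697.
\end{list}}

\end{document}
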